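\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\Coag}{\mathrm{Coag}}
\newcommand{\Gb}{\mathbb{G}}
\newcommand{\Po}{\mathsf{P}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\dual}[4]{#1\quad\begin{array}{c}#2\\[-2pt]
\xrightarrow{\hspace{2.8cm}}\\[-8pt]\xleftarrow{\hspace{2.8cm}}\\[-2pt]
#3\end{array}\quad #4}

\title{Coag-Frag duality for arbitrary mass partitions: a classification}
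\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A coagulation and a fragmentation of random mass partitions are dual when each
reverses the other. Such relations have been constructed for the two-parameter
Poisson-Dirichlet family, for stable Poisson-Kingman mixtures, and for pairs of
subordinators. We prove converses, allowing the coagulation to depend in any way
on its input. Apart from explicit degenerate cases, splitting all blocks of an
exchangeable partition by a common law is reversed by a coagulation if and only if
that law is $\PD(\alpha,-\beta)$ and the partition is of Gibbs type $\beta$, where
$0\le\alpha<1$ and $\beta<\alpha$. The coagulation is independent of its input only
in the two-parameter case. We give the same kind of classification for the
operators of Dong, Goldschmidt and Martin. Neither result needs any regularity
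assumption. When the splitting law may depend on the mass of the block, we show
under a density assumption that every duality comes from subordination, in a
slightly extended sense.
\end{abstract}

\section{Introduction}
A random element $X$ of the space of mass partitions
\[
\mathcal P_{\mathrm m}=\Big\{\bs=(s_1,s_2,\ldots):s_1\ge s_2\ge\cdots\ge0,\quad
s_0:=1-\sum_{i\ge1}s_i\ge0\Big\}
\]
determines, with independent uniform variables $(U_i)$, the exchangeable bridge
\[
b_X(y)=X_0y+\sum_{i\ge1}X_i\,\mathbb I_{(U_i\le y)},\qquad y\in[0,1],
\]
and, by sampling, an exchangeable partition of $\mathbb N$. These objects serve as
priors in Bayesian statistics and as the states of coalescent and fragmentation
processes. Our general references are \cite{Ber,Pit06}.

The best understood laws on $\mathcal P_{\mathrm m}$ are the two-parameter
Poisson-Dirichlet laws $\PD(\alpha,\theta)$ of \cite{PY97}. One of their notable
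properties concerns the following question. If $Y$ is obtained by splitting the
masses of $X$ at random, can the conditional law of $X$ given $Y$ be described as a
random merging which pays no attention to the individual masses? Pitman
\cite{Pit99} showed that, for $0\le\beta<\alpha<1$ and $\theta>-\beta$,
\begin{equation}\label{Pitman}
\dual{\PD(\alpha,\theta)}{\PD(\beta/\alpha,\theta/\alpha)\text{-Coag}}
{\PD(\alpha,-\beta)\text{-Frag}}{\PD(\beta,\theta).}
\end{equation}
Here every block is split, and the two arrows produce the same joint law. Dong,
Goldschmidt and Martin (DGM) \cite{DGM}, extending the case $\alpha=0$ of Bertoin
and Goldschmidt \cite{BG}, found a relation in which only a size-biased pick is
split:
\begin{equation}\label{DGM}
\dual{\PD(\alpha,\theta+1)}
{\mathrm{Beta}\big(\tfrac{1-\alpha}{\alpha},\tfrac{\theta+\alpha}{\alpha}\big)\text{-Coag}}
{\text{Frag-}\PD(\alpha,1-\alpha)}{\PD(\alpha,\theta).}
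\end{equation}
The operators are defined in Sections 3 and 4.

James \cite{J10} asked which other families and operators satisfy such relations.
By letting the coagulation depend on its input, he extended both diagrams to a
subclass $\mathbb P_\alpha(\zeta)$ of the stable Poisson-Kingman mixtures
\cite[Theorems 3.4 and 4.4]{J10}. Ho, James and Lau extended \eqref{Pitman} to all
stable Poisson-Kingman laws in \cite{HJL25}, and studied the DGM fragmentation of
these laws in \cite{HJL21}. More recently James \cite{J25} built dualities from the
composition of arbitrary subordinators; see also \cite{HJL06}. In that setting the
way a block is split depends in general on its mass.

These works construct examples. In this paper we begin with arbitrary laws and
determine which of them are dual. Apart from short lists of degenerate cases, the
answers are as follows.
\begin{enumerate}
\item[(a)] Splitting every block by a law $\nu$ has a dual coagulation exactly when
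$\nu=\PD(\alpha,-\beta)$ and $X$ is of Gibbs type $\beta$. The coagulation is
independent of its input exactly in \eqref{Pitman} and its continuation to
$\beta<0$ (Theorem \ref{main1}). For $X$ with infinitely many atoms, a random $\nu$
depending on $X$ gives only mixtures of these cases (Theorem \ref{randomnu}).
\item[(b)] Splitting a size-biased pick has a dual coagulation exactly when the
nontrivial part of the splitting law is $\PD(\alpha,1-\alpha)$ and $X$ is of Gibbs
type $\alpha$ (Theorem \ref{main2}).
\item[(c)] Suppose that a block of mass $x$ is split by a law $\nu_x$, that all
partitions have infinitely many atoms and no dust, and that pairs of atoms of $X$
have a positive continuous density. Then duality holds exactly when the splitting
comes from subordination, in a slightly extended sense, and $X$ is a corresponding
Poisson-Kingman mixture (Theorem \ref{main3}).
\end{enumerate}
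The new content is the necessity in each statement. Sufficiency is largely known
from the papers above, and we include short proofs covering the full ranges. The
common tool is that a coagulation is unaffected, in law, when two small blocks
lying in different large blocks trade places.

\section{Exchangeable partitions and product forms}
The positive terms of $\bs\in\mathcal P_{\mathrm m}$ are its \emph{atoms}, and $s_0$
is its \emph{dust}. Put $\one=(1,0,\ldots)$ and $\zero=(0,0,\ldots)$. Let
$\mathcal P_\infty$ be the set of $\bs$ with infinitely many atoms and no dust. To
form the \emph{paintbox} partition of $\bs$, give each integer independently the
label $i\ge0$ with probability $s_i$. Integers with the same positive label form a
block, and those with label $0$ are singletons. Kingman's theorem
\cite[Chapter 2]{Pit06} says that an exchangeable partition of $\mathbb N$ has
ranked limiting frequencies, and that given these it is a paintbox.

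For a composition $\bn=(n_1,\ldots,n_k)$ write $|\bn|=\sum n_j$ and $k(\bn)=k$.
Commas denote concatenation, and $1^k=(1,\ldots,1)$. Let $p_{\bs}(\bn)$ be the
probability that the paintbox of $\bs$, restricted to $\{1,\ldots,|\bn|\}$, is a
specified partition with block sizes $\bn$. The exchangeable partition probability
function (EPPF) of a random $X$ is $q=\E p_X$. We shall use these evident facts
without further comment.
\begin{itemize}
\item $p_{\bs}(1,1)>0$ iff $\bs\ne\one$. For $n\ge2$, $p_{\bs}(n)>0$ iff
$\bs\neq\zero$, and $p_{\bs}(n,1)>0$ iff $\bs\notin\{\zero,\one\}$.
\item If $n_1,\ldots,n_k\ge2$, then $p_{\bs}(\bn)>0$ iff $\bs$ has at least $k$
atoms. In that case $p_{\bs}$ is positive at every composition with $k$ parts.
\end{itemize}

\subsection{Two-parameter laws and the Gibbs classes $\Gb_\beta$}
With $(x)_j=x(x+1)\cdots(x+j-1)$, the EPPF of $\PD(\alpha,\theta)$ is
\begin{equation}\label{EP}
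p_{\alpha,\theta}(n_1,\ldots,n_k)=\frac{\prod_{i=1}^{k-1}(\theta+i\alpha)}
{(1+\theta)_{|\bn|-1}}\prod_{j=1}^k(1-\alpha)_{n_j-1}.
\end{equation}
Either $0\le\alpha<1$ and $\theta>-\alpha$, in which case the law lives on
$\mathcal P_\infty$, or $\alpha<0$ and $\theta=-m\alpha$ for an integer $m\ge2$.

For $-\infty<\beta<1$ let $\Gb_\beta$ be the class of laws of \emph{Gibbs type}
$\beta$, those whose EPPF has the form
\begin{equation}\label{Gibbs}
q(n_1,\ldots,n_r)=V_{n,r}\prod_{i=1}^r(1-\beta)_{n_i-1},\qquad n=|\bn|.
\end{equation}
By Gnedin and Pitman \cite[Theorem 12]{GP}, $\Gb_\beta$ consists of the mixtures of
$\delta_\zero$, $\delta_\one$ and the following laws: $\PD(\beta,-m\beta)$ if
$\beta<0$; $\PD(0,\theta)$ if $\beta=0$; and, if $\beta>0$, the laws $\PD(\beta|t)$
of the normalized jumps of a $\beta$-stable subordinator conditioned to have sum
$t$ \cite{Pit03}. In particular the laws $\mathbb P_\beta(\zeta)$ of \cite{J10}
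belong to $\Gb_\beta$.

We also need Kerov's theorem \cite{Kerov}, \cite[Corollary 4]{GP}: if
\eqref{Gibbs} holds with $q(2,2)>0$, and $V_{n,r}/V_{n,1}$ depends only on $r$, then
$q=p_{\beta,\theta}$ for some $\theta$.

\subsection{Recognizing the product forms}
The first lemma is a variant of Kerov's theorem, and its proof follows
\cite[Section 2]{GP}.

\begin{lem}\label{recPD}
Let $f$ be a strictly positive EPPF. Suppose that there are positive numbers $c_N$
and $g(a)$ with $f(\bn,a+1)/f(\bn,a)=c_{|\bn|+a}\,g(a)$ for all $a\ge1$ and all
$\bn$, possibly empty. Then $f=p_{\alpha,\theta}$ for some $0\le\alpha<1$ and
$\theta>-\alpha$, and $c_Ng(a)=(a-\alpha)/(N+\theta)$.
\end{lem}
\begin{proof}
Normalize so that $g(1)=1$. Building $\bn$ from $1^k$ one unit at a time gives
\[
f(\bn)=v_k\,c_1\cdots c_{N-1}\prod_{j=1}^k g(1)\cdots g(n_j-1),\qquad N=|\bn|,
\]
with constants $v_k>0$. Summing over the possible positions of the integer $N+1$,
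we get
\[
1/c_N=\sum_{j=1}^kg(n_j)+v_{k+1}/v_k .
\]
The case $k=2$ shows that $g(a)+g(b)$ depends only on $a+b$, so $g(a)=1+d(a-1)$ for
some $d$. Hence $1/c_N-dN=(1-d)k+v_{k+1}/v_k$ for all $1\le k\le N$, and both sides
equal a constant $e$. Since $v_{k+1}/v_k=e+(d-1)k$ is positive for every $k$, we
have $d\ge1$ and $e+d-1>0$. Put $\alpha=1-1/d$ and $\theta=e/d$. Then
$c_Ng(a)=(a-\alpha)/(N+\theta)$ and $c_Nv_{k+1}/v_k=(\theta+k\alpha)/(N+\theta)$,
which gives \eqref{EP}.
\end{proof}

The second lemma is elementary; a criterion of this kind also appears in
\cite[Section 3]{AMO}.

\begin{lem}\label{recGibbs}
Let $\beta<1$, and let the EPPF $q$ satisfy
$(M-\beta)\,q(M,N+1,\bl)=(N-\beta)\,q(M+1,N,\bl)$ for all $M>N\ge1$ and all $\bl$,
possibly empty. Then $q$ has the form \eqref{Gibbs}.
\end{lem}
\begin{proof}
The ratio $q(\bn)/\prod_i(1-\beta)_{n_i-1}$ does not change when a unit is moved to
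a largest part from another part of size at least $2$. So it equals its value at
$(n-r+1,1^{r-1})$.
\end{proof}

\section{Pitman style operations for arbitrary laws}
A \emph{nested pair} is a jointly exchangeable pair $(\Pi^c,\Pi^f)$ of partitions of
$\mathbb N$ in which the fine partition $\Pi^f$ refines the coarse partition
$\Pi^c$. Its law is described by the numbers $J(\bn^1;\ldots;\bn^r)$. This is the
probability that the restriction to an initial segment of $\mathbb N$ is a specified
pair with $r$ coarse blocks, the $i$th of which consists of fine blocks of sizes
$\bn^i=(n_{i1},\ldots,n_{ik_i})$.

Given random mass partitions $X,Q^{(1)},Q^{(2)},\ldots$, let $\Pi^c$ be a paintbox of
$X$. Obtain $\Pi^f$ by splitting the block labelled $i$ with a paintbox of $Q^{(i)}$,
for each $i\ge1$. We call this the \emph{fragmentation pair}. The frequencies of
$\Pi^f$ are $Y=\mathrm{Rank}(X_iQ^{(i)}_j,\ i,j\ge1)$. In the operation $\nu$-Frag
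the $Q^{(i)}$ are iid with law $\nu$ and independent of $X$. If $X$ has law $\mu$,
and $q$ and $f$ are the EPPFs of $\mu$ and $\nu$, then
\begin{equation}\label{Jfrag}
J(\bn^1;\ldots;\bn^r)=q(|\bn^1|,\ldots,|\bn^r|)\prod_{i=1}^rf(\bn^i).
\end{equation}

\subsection{Coag operators and the exchange property}
For partitions $\Pi$ and $\Sigma$ of $\mathbb N$, list the blocks of $\Pi$ in order
of their least elements. The partition $\Coag(\Pi,\Sigma)$ is formed by merging the
$i$th and $j$th blocks whenever $i\sim j$ in $\Sigma$. Let $(Y,W)$ be random mass
partitions with an \emph{arbitrary} joint law, and given them let $\Pi$ and $\Sigma$
be independent paintboxes of $Y$ and $W$. Then $(\Coag(\Pi,\Sigma),\Pi)$ is the
nested pair obtained by sampling from the bridges $b_Y\circ b_W$ and $b_Y$. This is
the dependent coagulation used in \cite{J10,HJL25}, and we denote it by $W$-Coag.

We call a nested pair \emph{dual} if its law arises in this way, that is, if for some
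$(Y,W)$
\begin{equation}\label{Jcoag}
J(\bn^1;\ldots;\bn^r)=\E\big[p_Y(\bn^1,\ldots,\bn^r)\,p_W(k_1,\ldots,k_r)\big].
\end{equation}
Pitman's theorem \eqref{Pitman} is stated and proved in this form
\cite[Theorem 12]{Pit99}. Taking frequencies gives the corresponding statement for
ranked masses.

Say that a nested pair has the \emph{exchange property} if $J$ is unchanged when a
part of $\bn^i$ is interchanged with a part of $\bn^j$. Equivalently, $J$ depends
only on $(k_1,\ldots,k_r)$ and on the multiset of all the parts.

\begin{prop}\label{exch}
Consider any nested pair.
\begin{enumerate}
\item[(i)] If it is dual, then it has the exchange property.
\item[(ii)] Suppose that $\Pi^f$ has infinitely many blocks almost surely, and let
$\Sigma$ be the unique partition with $\Pi^c=\Coag(\Pi^f,\Sigma)$. If the exchange
property holds, then $\Sigma$ is exchangeable given $\Pi^f$ and the pair is dual.
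The law of $(Y,W)$ is unique, being that of the frequencies of $(\Pi^f,\Sigma)$.
\end{enumerate}
\end{prop}
\begin{proof}
Statement (i) is clear from \eqref{Jcoag}. For (ii), let a subscript $n$ denote
restriction to $\{1,\ldots,n\}$. If $\pi$ has $k$ blocks, then
$\Prob(\Pi^f_n=\pi,\Sigma_k=\sigma)$ depends on $\sigma$ only through its block
sizes. So, for fixed $j$, the conditional law of $\Sigma_j$ given $\Pi_n^f$ is
exchangeable on the event that $\Pi^f_n$ has at least $j$ blocks. By martingale
convergence $\Sigma$ is exchangeable given $\Pi^f$. Let $W$ be its ranked
frequencies. By Kingman's theorem, $\Sigma$ is a paintbox of $W$ given $(\Pi^f,W)$.

Applying a finite permutation of $\mathbb N$ to the nested pair changes the order of
only finitely many blocks of $\Pi^f$, and so does not change $W$. Hence $\Pi^f$ is
exchangeable given $W$. By Kingman's theorem again, it is a paintbox of its
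frequencies $Y$ given $(Y,W)$. This proves \eqref{Jcoag}. Uniqueness holds because
$\Sigma$ is a function of the nested pair.
\end{proof}

\subsection{Fragmentation}
We say that $(\mu,\nu)$ is dual if the pair with law \eqref{Jfrag} is dual. Let
$X\sim\mu$ and $Q\sim\nu$. Call $(\mu,\nu)$ \emph{degenerate} in the following cases:
\begin{enumerate}
\item[(D1)] $X\in\{\zero,\one\}$ almost surely;
\item[(D2)] $\nu=\delta_\zero$ or $\nu=\delta_\one$;
\item[(D3)] almost surely, $X$ has at most one atom and $Q\in\{\zero,\one\}$.
\end{enumerate}
Degenerate pairs are dual for trivial reasons. Given $X$ and the $Q^{(i)}$, either
$X=\one$, or $Y=\zero$, or nothing is split. One takes $W=X$ in the first two cases
and $W=\zero$ otherwise.

\begin{prop}\label{nec1}
If $(\mu,\nu)$ is dual and not degenerate, then $\nu=\PD(\alpha,-\beta)$ and
$\mu\in\Gb_\beta$ for some $0\le\alpha<1$ and $-\infty<\beta<\alpha$.
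\end{prop}
\begin{proof}
The exchange $J((1,1);(2))=J((2,1);(1))$ reads
\[
q(2,2)f(1,1)f(2)=q(3,1)f(2,1).
\]
If $q(3,1)=0$ we are in case (D1). If $f(2,1)=0$, then $Q\in\{\zero,\one\}$ almost
surely, and the vanishing of the left side gives (D2) or (D3). So all five factors
are positive. It follows that $q(M,N)>0$ and $f(a)>0$ for all $M,N,a\ge1$.

We show next that $f$ is strictly positive. By exchange,
\[
q(|\bn|+a,b)f(\bn,a)f(b)=q(|\bn|+b,a)f(\bn,b)f(a).
\]
Hence the positivity of $f$ at a composition depends only on its number of parts.
If $k\ge2$ and $f(1^k)>0$, then $J(1^k;1^k)>0$. Since $p_W(k,k)>0$ implies
$p_W(2k)>0$, formula \eqref{Jcoag} gives $J(1^{2k})>0$, and so $f(1^{2k})>0$. As
$f(1,1)>0$ and $f(1^k)$ is nonincreasing in $k$, positivity follows.

Put $\varphi(\bn,a)=f(\bn,a+1)/f(\bn,a)$. Let $\bmm,\bn,\bl$ be possibly empty, and
put $M=|\bmm|+a$ and $N=|\bn|+a$. Exchanging the last parts of $(\bmm,a+1)$ and
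$(\bn,a)$, in the presence of further coarse blocks of sizes $\bl$, gives
\begin{equation}\label{key1}
q(M+1,N,\bl)\,\varphi(\bmm,a)=q(M,N+1,\bl)\,\varphi(\bn,a).
\end{equation}
First take $\bl$ empty. The case $M=N$ shows that $\varphi(\bn,a)$ depends only on
$(N,a)$; call it $\varphi_N(a)$. Then \eqref{key1} shows that
$\varphi_M(a)/\varphi_N(a)$ is the same for all $a\le\min(M,N)$. Taking $N=a$,
\[
\varphi_M(a)=\varphi_M(1)\cdot\frac{\varphi_a(a)}{\varphi_a(1)},\qquad 1\le a\le M.
\]
By Lemma \ref{recPD}, $\nu=\PD(\alpha,-\beta)$ with $0\le\alpha<1$ and
$\beta<\alpha$, and $\varphi_N(a)=(a-\alpha)/(N-\beta)$. Now \eqref{key1}, with $a=1$
and general $\bl$, is the hypothesis of Lemma \ref{recGibbs}.
\end{proof}

\subsection{Duality}
The only relation left by Proposition \ref{nec1} is
\[
\dual{\Gb_\alpha}{W\text{-Coag}}{\PD(\alpha,-\beta)\text{-Frag}}{\Gb_\beta,}
\]
where the law on the right is any member of its class and determines the law on the
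left.

\begin{thm}\label{main1}
Let $\mu$ and $\nu$ be any laws on $\mathcal P_{\mathrm m}$ such that $(\mu,\nu)$ is
not degenerate.
\begin{enumerate}
\item[(i)] The pair is dual if and only if $\nu=\PD(\alpha,-\beta)$ and
$\mu\in\Gb_\beta$ for some $0\le\alpha<1$ and $-\infty<\beta<\alpha$. The law of $Y$
is then in $\Gb_\alpha$.
\item[(ii)] It is dual with $W$ independent of $Y$ if and only if, in addition,
$\mu=\PD(\beta,\theta)$ for some $\theta$. Then $Y\sim\PD(\alpha,\theta)$. If
$\alpha>0$ then $W\sim\PD(\beta/\alpha,\theta/\alpha)$, and if $\alpha=0$ then $W$
consists of $m=-\theta/\beta$ atoms of mass $1/m$.
\end{enumerate}
\end{thm}
\begin{proof}
Necessity in (i) is Proposition \ref{nec1}. Conversely, put
$\omega_k=\prod_{l=1}^{k-1}(l\alpha-\beta)$ and $n=\sum_i|\bn^i|$. Substituting
\eqref{EP} and \eqref{Gibbs} in \eqref{Jfrag} gives
\begin{equation}\label{Jgibbs}
J(\bn^1;\ldots;\bn^r)=V_{n,r}\prod_{i=1}^r\omega_{k_i}\prod_{i,j}(1-\alpha)_{n_{ij}-1}.
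\end{equation}
This has the exchange property, and $\Pi^f$ has infinitely many blocks, so
Proposition \ref{exch} applies. Summing \eqref{Jgibbs} over all groupings of the
fine blocks shows that $Y$ is of Gibbs type $\alpha$.

Suppose that $W$ and $Y$ are independent, and let $\bn=(n_1,\ldots,n_r)$. Since
$J(\bn)>0$, formulas \eqref{Jgibbs} and \eqref{Jcoag} give
\[
\frac{V_{n,r}}{V_{n,1}\,\omega_r}=\frac{J((n_1);\ldots;(n_r))}{J(\bn)}
=\frac{\E p_W(1^r)}{\E p_W(r)}.
\]
By Kerov's theorem $\mu=\PD(\beta,\theta)$. Conversely, for this $\mu$, the right
side of \eqref{Jgibbs} is $p_{\alpha,\theta}(\bn^1,\ldots,\bn^r)$ multiplied by
\[
\frac{\prod_{i=1}^{r-1}(\theta+i\beta)}{\prod_{l=1}^{k-1}(\theta+l\alpha)}
\prod_{i=1}^r\omega_{k_i},\qquad k=k_1+\cdots+k_r.
\]
This factor is $p_{\beta/\alpha,\theta/\alpha}(k_1,\ldots,k_r)$ if $\alpha>0$, and
$m(m-1)\cdots(m-r+1)/m^k$ if $\alpha=0$.
\end{proof}

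\begin{rem}
For $\beta>0$ the sufficiency in (i) is due to Ho, James and Lau \cite{HJL25}, who
describe $(Y,W)$ explicitly. If $X$ has density $h(T_\beta)$ with respect to
$\PD(\beta,0)$, where $T_\beta$ is the stable total mass, then $(Y,W)$ has density
$h(T_\alpha T_{\beta/\alpha}^{1/\alpha})$ with respect to
$\PD(\alpha,0)\otimes\PD(\beta/\alpha,0)$. For $\beta\le0$ the law of $(Y,W)$ is a
mixture of the laws in (ii) and those of case (D1).
\end{rem}

In \cite{J10,HJL25} the coagulation depends on its input but the fragmentation does
not. The next result treats the two alike. Suppose only that $(Q^{(i)})$ is an
exchangeable sequence given $X$. By de Finetti's theorem there is then a random law
$\nu$, which may depend on $X$, such that the $Q^{(i)}$ are iid with law $\nu$ given
$(X,\nu)$.

\begin{thm}\label{randomnu}
In this setting let $X$ have infinitely many atoms almost surely. The fragmentation
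pair is dual if and only if, almost surely, either $\nu\in\{\delta_\zero,\delta_\one\}$,
or $\nu=\PD(\alpha,-\beta)$ for some random $0\le\alpha<1$ and $\beta<\alpha$, and the
conditional law of $X$ given $\nu$ is in $\Gb_\beta$.
\end{thm}
\begin{proof}
Here $\Pi^f$ has infinitely many blocks, so duality is equivalent to the exchange
property. That property is preserved by mixing, which proves sufficiency.

Suppose that the pair is dual. List the infinite blocks of $\Pi^c$ in order of least
elements, and record for each the ranked relative frequencies of its fine blocks.
The empirical distributions of this sequence converge almost surely to $\nu$.
Transposing two indices in $\Sigma$ preserves the law of $(\Pi^f,\Sigma)$. It alters
at most two coarse blocks, so it does not change the limit. Thus $\Sigma$ is
exchangeable given $(\Pi^f,\nu)$, and the exchange property holds conditionally on
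$\nu$. Apply Propositions \ref{exch} and \ref{nec1} to the conditional law, noting
that (D1) and (D3) cannot occur.
\end{proof}

The time reversal of the Bolthausen-Sznitman coalescent \cite{BS} splits blocks by
iid partitions \cite{Pit99,Bas}. Theorem \ref{main1} shows that this property
characterizes it. Recall that in an exchangeable coalescent $(\Pi(t))$ started from
singletons, $\Pi(s+t)$ is obtained by coagulating $\Pi(s)$ with an independent copy
of $\Pi(t)$ \cite[Chapter 4]{Ber}.

\begin{cor}
Consider such a coalescent in which three given blocks pass to exactly two at a
positive rate. Suppose that for each $s>0$ the partition $\Pi(s)$ is a
$\nu_s$-fragmentation of $\Pi(2s)$, for some law $\nu_s$. Then for some $c>0$ and
all $s>0$, the frequencies of $\Pi(s)$ have law $\PD(e^{-cs},0)$. That is, the
process is the Bolthausen-Sznitman coalescent run at speed $c$.
\end{cor}
\begin{proof}
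The pair $(\Pi(2s),\Pi(s))$ is dual, with $Y$ and $W$ iid. The rate assumption gives
$q(2,1)>0$ and $J((2,1))=\E p_Y(2,1)\,\E p_W(2)>0$. So $f(2,1)>0$, and the pair is not
degenerate. Equality of the laws of $Y$ and $W$ in Theorem \ref{main1}(ii) forces
$\alpha>0$ and $\theta=\theta/\alpha$, whence $\theta=0$. Finally
$\alpha=p_{\alpha,0}(1,1)=e^{-cs}$, where $c$ is the rate at which two given blocks
merge.
\end{proof}

\section{DGM type operations for arbitrary laws}
Let $X\sim\mu$ and $Q\sim\nu$ be independent, and choose an index $I\ge0$ with
$\Prob(I=i\,|\,X,Q)=X_i$. The operation Frag-$\nu$ produces $Y$ by replacing the
atom $X_I$ with $X_IQ$ and ranking. If $I=0$ it sets $Y=X$. Splitting by $\one$ does
nothing, so we write
\[
\nu=(1-\varepsilon)\delta_\one+\varepsilon\nu',\qquad\nu'(\{\one\})=0.
\]
In this section $q$ and $f$ are the EPPFs of $\mu$ and $\nu'$.

\subsection{Coagulation by simple bridges}
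Let $(Y,S)$ have any law on $\mathcal P_{\mathrm m}\times[0,1]$. Given $(Y,S)$, mark
each atom of $Y$ independently with probability $S$, and mark a fraction $S$ of the
dust. The operation $S$-Coag merges all the marked mass into one atom. It corresponds
to composing $b_Y$ with the simple bridge of $(S,0,\ldots)$, as in \cite{J10}.

We call $(\mu,\nu)$ \emph{DGM-dual} if the pair $(X,Y)$ produced by Frag-$\nu$ has
the same law as $(S\text{-Coag}(Y),Y)$ for some $(Y,S)$. Only ranked masses enter
this definition.

\begin{prop}\label{exch2}
If $(\mu,\nu)$ is DGM-dual and $\varepsilon>0$, then for all $a,b\ge1$ and all
$\bn,\bl$, possibly empty,
\begin{equation}\label{exchDGM}
q(|\bn|+a+1,b,\bl)\,f(\bn,a)=q(|\bn|+b+1,a,\bl)\,f(\bn,b).
\end{equation}
Moreover, whenever $k(\bn)\ge2$,
\begin{equation}\label{marked}
\varepsilon\,q(|\bn|+1,\bl)f(\bn)=\E\big[p_Y(\bn,\bl)\,S^{k(\bn)}(1-S)^{k(\bl)}\big].
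\end{equation}
\end{prop}
\begin{proof}
Under Frag-$\nu$, call marked the mass which comes from the split atom. Under either
operation, on the event $X\ne Y$ the total marked mass $x$ is positive and exceeds
each marked atom. So the signed measure $\sum_j\delta_{Y_j}-\sum_i\delta_{X_i}$ on
$(0,1]$ has negative part $\delta_x$, and its positive part lists the marked atoms.
Thus on $\{X\neq Y\}$ the marked atoms and the amount of marked dust are the same
function of $(X,Y)$ for the two operations.

Take a paintbox sample from $Y$. For nonempty $\bn$, consider the probability that
$X\ne Y$ and that the sample forms a specified partition, with marked blocks of sizes
$\bn$ and unmarked blocks of sizes $\bl$. Under Frag-$\nu$ the index $I$ acts as one
more sample point, so this probability is the left side of \eqref{marked}.

Under $S$-Coag it is the right side, with one exception. If $k(\bn)=1$, and $Y$ has
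no dust and $K<\infty$ atoms, then $X\ne Y$ requires a second marked atom. The
integrand must then be multiplied by $1-(1-S)^{K-1-k(\bl)}$. In all cases the
expression is unchanged when a part of $\bn$ is exchanged with a part of $\bl$. This
gives \eqref{exchDGM}.
\end{proof}

\subsection{Fragmentation}
Call $(\mu,\nu)$ \emph{DGM-degenerate} if $\nu=\delta_\one$, or if (D1) or (D3)
holds. Such pairs are DGM-dual: take $S=0$ when $Y=X$, and $S=X_1$ otherwise.

\begin{prop}\label{nec2}
If $(\mu,\nu)$ is DGM-dual and not DGM-degenerate, then $\nu'=\PD(\alpha,1-\alpha)$
and $\mu\in\Gb_\alpha$ for some $0\le\alpha<1$.
\end{prop}
\begin{proof}
By \eqref{exchDGM}, $q(3,1)f(2)=q(2,2)$. If both sides vanish, then (D1) or (D3)
holds. So $q$ is positive at all compositions with two parts. By \eqref{exchDGM},
the positivity of $f$ then depends only on the number of parts. We have $f(1,1)>0$
because $\nu'(\{\one\})=0$.

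If $f(1^k)>0$ with $k\ge2$, then \eqref{marked} is positive for $\bn=1^k$ and
$\bl=(1)$. Its right side is therefore positive for $\bn=1^{k+1}$ and empty $\bl$,
so $f(1^{k+1})>0$. Thus $f$ is strictly positive. Likewise \eqref{marked} is positive
for $\bn=(2,2,2)$ and $\bl=(2)$, hence for $\bn=\bl=(2,2)$. So $q(5,2,2)>0$, and $q$
is positive at all compositions with three parts.

Take $b=a+1$ in \eqref{exchDGM} and put $N=|\bn|+a$. The case of empty $\bl$ shows
that $f(\bn,a+1)/f(\bn,a)$ depends only on $(N,a)$. Calling it $\varphi_N(a)$, we have
\begin{equation}\label{key2}
q(N+1,a+1,\bl)=\varphi_N(a)\,q(N+2,a,\bl),\qquad1\le a\le N.
\end{equation}
Use \eqref{key2} twice to pass from $q(N+1,a+1,2)$ to $q(N+3,a,1)$. The two possible
orders give
\[
\varphi_N(a)\varphi_{N+1}(1)=\varphi_N(1)\varphi_{N+1}(a).
\]
So $\varphi_N(a)/\varphi_N(1)$ does not depend on $N\ge a$. By Lemma \ref{recPD},
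$\nu'=\PD(\alpha,\theta)$ with $0\le\alpha<1$, and $\varphi_N(a)=(a-\alpha)/(N+\theta)$.

To find $\theta$, use \eqref{key2} and the symmetry of $q$ to write
\[
\varphi_2(1)\,q(4,2,1)=q(3,2,2)=\varphi_1(1)\,q(3,3,1)
=\varphi_1(1)\varphi_2(2)\,q(4,2,1).
\]
This says that $1+\theta=2-\alpha$. With $\theta=1-\alpha$, equation \eqref{key2} is
the hypothesis of Lemma \ref{recGibbs} for $\beta=\alpha$.
\end{proof}

\subsection{Duality}
Up to the option of doing nothing, the only remaining relation is
\[
\dual{\Gb_\alpha}{S\text{-Coag}}{\text{Frag-}\PD(\alpha,1-\alpha)}{\Gb_\alpha,}
\]
where again the law on the right is any member of its class.

\begin{thm}\label{main2}
Let $\mu$ and $\nu$ be any laws on $\mathcal P_{\mathrm m}$ such that $(\mu,\nu)$ is
not DGM-degenerate.
\begin{enumerate}
\item[(i)] The pair is DGM-dual if and only if $\nu'=\PD(\alpha,1-\alpha)$ and
$\mu\in\Gb_\alpha$ for some $0\le\alpha<1$.
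\item[(ii)] Suppose that $\nu(\{\one\})=0$. Then the pair is DGM-dual with $S$
independent of $Y$ if and only if, in addition, $\mu=\PD(\alpha,\theta)$ for some
$\theta>-\alpha$.
\end{enumerate}
\end{thm}
\begin{proof}
Necessity in (i) is Proposition \ref{nec2}. For sufficiency we may assume that
$\varepsilon=1$, since $S=0$ accounts for $Q=\one$. Let $\Pi$ be a paintbox of $Y$.
It has infinitely many blocks. Let $\xi_j$ indicate that its $j$th block comes from
the split atom. Consider a specified partition of $\{1,\ldots,n\}$ with $k\ge0$
marked blocks of sizes $\bn$ and $j\ge0$ unmarked blocks of sizes $\bl$. With
$f(\emptyset)=1$, its probability is
\begin{equation}\label{markedGibbs}
q(|\bn|+1,\bl)f(\bn)=V_{n+1,j+1}\prod_{i=0}^{k-1}(1-\alpha+i\alpha)
\prod_{i=1}^k(1-\alpha)_{n_i-1}\prod_{i=1}^j(1-\alpha)_{\ell_i-1}.
\end{equation}
For a given partition this depends on the marks only through $k$.

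We now repeat the proof of Proposition \ref{exch}(ii). The sequence $(\xi_j)$ is
exchangeable given $\Pi$. By de Finetti's theorem it is iid Bernoulli$(S)$ given
$(\Pi,S)$, where $S$ is its limiting frequency. Finite permutations of the sample do
not change $S$, so $\Pi$ is a paintbox of $Y$ given $(Y,S)$. Merging the marked
blocks yields a partition with frequencies $X$. Hence $X$ is an $S$-coagulation of
$Y$.

Sufficiency in (ii) is the theorem \eqref{DGM} of \cite{BG,DGM}, where
$S=1/(1+\theta)$ if $\alpha=0$. For necessity, note that $\Prob(S>0)>0$. If
$\Prob(X=\zero)>0$, independence would give $\Prob(Y=\zero,\,X\ne\zero)>0$, which is
impossible when $\nu=\PD(\alpha,1-\alpha)$. By the description of $\Gb_\alpha$ in
Section 2.1, $X$ therefore has no dust, and $X\ne Y$ almost surely. The proof of
\eqref{marked} then applies to every $\bn$, including the empty one. For a partition
of $\{1,\ldots,n\}$ with $j$ blocks, compare the probability that no block is marked
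with the probability that all are. By \eqref{marked}, \eqref{markedGibbs} and
independence, $V_{n+1,j+1}/V_{n+1,1}$ depends only on $j$. Kerov's theorem completes
the proof.
\end{proof}

\section{Pitman style operations with mass dependent fragmentation}
We return to duality in the sense of Section 3, and now let the splitting law depend
on the block. Throughout this section $X\in\mathcal P_\infty$, and
$(\nu_x,\,0<x<1)$ is a measurable family of laws on $\mathcal P_\infty$. Given $X$,
the $Q^{(i)}$ are independent with laws $\nu_{X_i}$. We impose no regularity on
$\nu_x$, and one condition on $X$.
\begin{enumerate}
\item[(H)] The measure $\E\sum_{i\ne j}\delta_{(X_i,X_j)}$ has a continuous, strictly
positive density $m$ on $\Delta=\{(x,y):x,y>0,\ x+y<1\}$.
\end{enumerate}
Equivalently, the first two size-biased picks from $X$ have such a density.

\subsection{Mixed Poisson configurations}
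Let $\mathcal C$ be the set of infinite nonincreasing sequences $A$ of positive
numbers with sum $|A|<1$, with the $\ell^1$ topology. Write $A+a$ and $A-a$ for the
insertion and deletion of one atom. For a measure $N$ on $\mathcal C$, the reduced
Campbell measure $N^!$ is defined on $\{(a,A):a+|A|<1\}$ by
\[
\int F\,dN^!=\int N(dA)\sum_{a\in A}F(a,A-a).
\]
It determines $N$, because $\int F\,dN=\int F(A+a)\frac{a}{a+|A|}\,N^!(da,dA)$.

Call a measure $\rho$ on $(0,1)$ \emph{admissible} if it is finite on compact sets,
$\rho((0,\frac12])=\infty$, and $\int_{(0,1/2]}a\,\rho(da)<\infty$. Let $\Xi$ be a
Poisson process with intensity $\rho$ on $(0,\frac12]$. Define a measure $\Po_\rho$
on $\mathcal C$ by
\[
\int F\,d\Po_\rho=\E\Big[F(\Xi)+\int_{(1/2,1)}F(\Xi+a)\rho(da)\Big],
\]
where $F=0$ off $\mathcal C$. At most one atom can exceed $\frac12$. So for
$\frac12<c<1$, the measure $\Po_\rho$ agrees on $\{|A|<c\}$ with
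$e^{\rho((1/2,c))}$ times the law of a Poisson process with intensity $\rho$ on
$(0,c)$. Thus $\Po_\rho$ describes the jumps of a subordinator with L\'evy measure
$\rho$, normalized so that $\rho$ may be infinite near $1$. Mecke's formula for
Poisson processes gives
\begin{equation}\label{Mecke}
\Po_\rho^{\,!}=\rho\otimes\Po_\rho\quad\text{on }\{a+|A|<1\}.
\end{equation}

The next lemma is a local version of the classical characterization of mixed Poisson
processes by their Palm measures; see \cite{Kal,NZ}. We give a proof because $N$ may
be infinite and is confined to $|A|<1$.

\begin{lem}\label{mixed}
Let $N$ be a measure on $\mathcal C$ with $N(\delta\le|A|\le1-\delta)<\infty$ and
$N(|A|<\delta)>0$ for all $\delta>0$. Suppose that $N^!=\rho\otimes N'$ on
$\{a+|A|<1\}$, for $\sigma$-finite measures $\rho$ and $N'$. Then $\rho$ is
admissible, and for some measure $\Lambda$ on $(0,\infty)$,
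\[
N=\int\Po_{t\rho}\,\Lambda(dt),\qquad N'=\int t\,\Po_{t\rho}\,\Lambda(dt).
\]
\end{lem}
\begin{proof}
\emph{Step 1: admissibility.} For each $\delta>0$ we have
$N^!(a+|A|<\delta)=\infty$. Hence $\rho((0,\delta))>0$ and $N'(|A|<\delta)>0$. Also
$N^!$ is finite on $\{a\ge\delta,\ a+|A|\le1-\delta\}$. It follows that $\rho$ is
finite on compact sets and that $N'(|A|\le c)<\infty$ for $c<1$. Consequently
$\rho((0,\frac12])=\infty$. Choose $\delta$ so that
$D=\{\delta\le|A|\le1-2\delta\}$ has $N'(D)>0$. Then
\[
N'(D)\int_{(0,\delta)}a\,\rho(da)\le N(\delta\le|A|\le1-\delta)<\infty.
\]

\emph{Step 2: removing several atoms.} Removing two atoms in succession under $N$
gives the measure $\rho(da)(N')^!(db,dA)$ on $\{a+b+|A|<1\}$, which must be symmetric
in $a$ and $b$. Integrate $a$ over a compact set $I\subset(0,\eta)$ with
$\rho(I)>0$. This gives
\[
(N')^!(db,dA)=\rho(db)\,(N')^!(I\times dA)/\rho(I)\quad\text{on }\{b+|A|<1-\eta\}.
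\]
As $\rho$ charges every neighbourhood of $0$, the second factor is uniquely
determined on $\{|A|<1-\eta\}$. Letting $\eta\downarrow0$, we get
$(N')^!=\rho\otimes N''$ on $\{b+|A|<1\}$ for a single measure $N''$. So $N'$
satisfies the hypotheses of the lemma. By induction, removing $k$ atoms under $N'$
gives a measure $\rho^{\otimes k}\otimes N^{(k+1)}$, restricted to total mass less
than $1$.

\emph{Step 3: a reverse martingale.} Fix $c\in(\frac12,1)$, and normalize $N'$ on
$\{|A|<c\}$ to a probability $\Prob$. Let $\epsilon\downarrow0$ along a fixed
sequence. Let $A_\epsilon$ be the atoms smaller than $\epsilon$, let $n_\epsilon$ be
the number of the others, and put $t_\epsilon=n_\epsilon/\rho([\epsilon,c))$. The
fields $\mathcal F_\epsilon=\sigma(A_\epsilon,n_\epsilon)$ decrease to a field
$\mathcal F_0$. By Step 2, given $\mathcal F_\epsilon$, the large atoms in random
order are $n_\epsilon$ iid points with law proportional to $\rho$ on $[\epsilon,c)$,
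conditioned to have sum less than $c-|A_\epsilon|$.

Let $0<\eta<c$, let $I\subset(0,\eta)$ be compact with $\rho(I)>0$, and let
$\epsilon<\min I$. If the atoms other than the first large one have total mass less
than $c-\eta$, then that atom lies in $I$ with conditional probability at least
$\rho(I)/\rho([\epsilon,c))$. Therefore
\[
1/\min I\ \ge\ \E[\#(A\cap I)\mid\mathcal F_\epsilon]\ \ge\
t_\epsilon\,\rho(I)\,\Prob(|A|<c-\eta\mid\mathcal F_\epsilon).
\]
The last probability converges to $\Prob(|A|<c-\eta\mid\mathcal F_0)$, and almost
surely this limit is positive for some rational $\eta$. So
$t:=\limsup t_\epsilon<\infty$ almost surely.

Fix a typical outcome and a subsequence along which $t_\epsilon\to t$. The
unconditioned iid sample converges in law, in $\ell^1$, to a Poisson process $\Xi_t$
with intensity $t\rho$ on $(0,c)$. Indeed, the Poisson limit theorem applies to the
points above any $\eta>0$, and the remaining points have mean total mass at most
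$t_\epsilon\int_{(0,\eta]}a\,\rho(da)$. Moreover $|A_\epsilon|\to0$. The event
$|\Xi_t|<c$ has positive probability. The event $|\Xi_t|=c$ has probability zero,
since an infinitely divisible law with infinite L\'evy measure has no atoms
\cite[Theorem 27.4]{Sato}.

Apply reverse martingale convergence to a countable determining class of bounded
continuous functions. It follows that the law of $A$ given $\mathcal F_0$ is that of
$\Xi_t$ conditioned on $|\Xi_t|<c$. As $A$ is not empty, $t>0$.

\emph{Step 4: conclusion.} We have shown that $N'=\int\Po_{t\rho}\,\Lambda'_c(dt)$
on $\{|A|<c\}$ for some $\Lambda_c'$. By the law of large numbers, $\Po_{t\rho}$ is
carried by the set where $n_\epsilon/\rho([\epsilon,\frac12])\to t$. So $\Lambda'_c$
is unique and does not depend on $c$. Put $\Lambda(dt)=t^{-1}\Lambda'_c(dt)$. By
\eqref{Mecke}, the measure $\int\Po_{t\rho}\,\Lambda(dt)$ has the same reduced
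Campbell measure as $N$, and hence equals $N$.
\end{proof}

\subsection{Fragmentation}
Let $N_x$ be the law on $\mathcal C$ of $xQ$, where $Q\sim\nu_x$. Put
$A^{(i)}=X_iQ^{(i)}$ and $R_{ij}=X-X_i-X_j$. If the fragmentation pair is dual, then
for $F\ge0$ the quantity
\begin{equation}\label{swap}
\E\sum_{i\ne j}\ \sum_{a\in A^{(i)}}\sum_{b\in A^{(j)}}
F\big(a,b,A^{(i)}-a,A^{(j)}-b,R_{ij}\big)
\end{equation}
is unchanged when the first two arguments of $F$ are interchanged. To see this, write
the sum as a sum over pairs $(u,v)$ of indices of fine blocks with $u\not\sim v$ in
$\Sigma$. Transposing $u$ and $v$ in $\Sigma$ preserves the law of $(\Pi^f,\Sigma)$.
In the $(u,v)$ term it interchanges the third and fourth arguments and fixes the
others. Renaming $(u,v)$ as $(v,u)$ proves the claim.

\begin{prop}\label{nec3}
Assume (H), and suppose that the fragmentation pair is dual. Then
$m(x,y)=\lambda(x)\lambda(y)V(x+y)$ for positive continuous functions $\lambda$ and
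$V$ on $(0,1)$, and the measure $N=\int_0^1N_x\,\lambda(x)\,dx$ satisfies the
hypotheses of Lemma \ref{mixed}.
\end{prop}
\begin{proof}
Let $C=(\int_0^1N_x\,dx)^!$. The symmetry of \eqref{swap} gives, on
$\{a+b+|A|+|B|<1\}$,
\begin{equation}\label{CC}
m(a+|A|,b+|B|)\,C(da,dA)\,C(db,dB)=m(b+|A|,a+|B|)\,C(db,dA)\,C(da,dB).
\end{equation}
Let $\kappa$ be the image of $C$ under $(a,A)\mapsto(a,|A|)$. It is a locally finite
measure on $\Delta$. Put $L=\log m$ and $D(a,b;s,t)=L(a+s,b+t)-L(b+s,a+t)$. Then
\begin{equation}\label{kk}
\kappa(db,ds)\,\kappa(da,dt)=e^{D(a,b;s,t)}\kappa(da,ds)\,\kappa(db,dt)
\quad\text{on }\{a+b+s+t<1\}.
\end{equation}

\emph{Step 1: the support of $\kappa$.} Let $\mathcal S$ be the support of $\kappa$
in $\Delta$, and let $G$ be its projection on the first coordinate. Every
configuration has arbitrarily small atoms, so each point $(0,u)$ with $0\le u\le1$ is
a limit of points of $\mathcal S$. In particular $\inf G=0$. By \eqref{kk}, if
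$(a,s),(b,t)\in\mathcal S$ and $a+b+s+t<1$, then $(a,t)\in\mathcal S$.

Let $a\in G$. Using points $(b,t)$ near $(0,0)$, we find that $(a,t)\in\mathcal S$
for some arbitrarily small $t$. Using next points near $(0,u)$, and the fact that
$\mathcal S$ is closed in $\Delta$, we get $(a,u)\in\mathcal S$ whenever $0<u<1-a$.
Thus $\mathcal S=\{(a,u)\in\Delta:a\in G\}$.

\emph{Step 2: the form of $m$.} Write $[a,b,e]$ for the measure
$\kappa(da,ds)\kappa(db,dt)\kappa(de,du)$ on the open set
$\{a+b+e+\max(s+t,t+u,s+u)<1\}$. We can compute the density of $[e,b,a]$ with respect
to $[a,b,e]$ from \eqref{kk} in two ways: directly, or by passing through $[b,a,e]$
and $[b,e,a]$. This gives
\[
D(a,b;s,t)+D(a,e;t,u)+D(b,e;s,t)=D(a,e;s,u)
\]
almost everywhere. By continuity and Step 1, the identity holds at every point of the
open set with $a,b,e\in G$.

Let $b,e\to0$ in $G$. Then divide by $a$ and let $a\to0$ in $G$. The distribution
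$Z=(\partial_1-\partial_2)L$ satisfies
\[
Z(s,t)+Z(t,u)=Z(s,u)\quad\text{on }\{s,t,u>0,\ \max(s+t,t+u,s+u)<1\}.
\]
Applying $\partial_s\partial_t$ gives $(\partial_1-\partial_2)\partial_1\partial_2L=0$
on $\Delta$. Since $\Delta$ is convex, $\partial_1\partial_2L=\psi''(x+y)$ for a
distribution $\psi$ on $(0,1)$, and then $L=l_1(x)+l_2(y)+\psi(x+y)$ for
distributions $l_1$ and $l_2$. By the symmetry of $L$ we may take $l_1=l_2=l$.

Integrate this equation against a test function of $y$ with integral $1$ and support
in $(0,\eta)$. The left side becomes continuous and the $\psi$ term becomes smooth,
so $l$ is continuous on $(0,1-\eta)$. As $\eta$ is arbitrary, $l$ is continuous, and
hence so is $\psi$. Take $\lambda=e^l$ and $V=e^\psi$.

\emph{Step 3: factorization.} Clearly $N$ is finite on $\{\delta\le|A|\le1-\delta\}$
and charges $\{|A|<\delta\}$. Since $N^!=\lambda(a+|A|)\,C$, equation \eqref{CC}
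becomes
\[
N^!(da,dA)\,N^!(db,dB)=N^!(db,dA)\,N^!(da,dB).
\]
For $\eta<\frac14$ put $O=\{|B|<\eta\}$, and choose a compact $I\subset(0,\eta)$ with
$0<N^!(I\times O)<\infty$. Integrating $(b,B)$ over $I\times O$ gives
\[
N^!(da,dA)=\frac{N^!(da\times O)\,N^!(I\times dA)}{N^!(I\times O)}
\quad\text{on }\{a+|A|<1-2\eta\}.
\]
Because $N^!$ charges every set $\{a+|A|<\delta\}$, the two factors are determined on
$(0,1-2\eta)$ and $\{|A|<1-2\eta\}$ up to reciprocal constants. So they can be
normalized to agree as $\eta\downarrow0$. This yields $N^!=\rho\otimes N'$.
\end{proof}

\subsection{The law of the input}
The same lemma now identifies $X$. For $\lambda(x)=x^{-1-\beta}$ the result is a
counterpart of the description of $\Gb_\beta$ in \cite{GP}. We write $\lambda$ also
for the measure $\lambda(x)\,dx$.

\begin{prop}\label{nec4}
Under the assumptions of Proposition \ref{nec3}, $\lambda$ is admissible, and there
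is a measure $\Gamma$ on $(0,\infty)$ such that, for all $F\ge0$,
\begin{equation}\label{PK}
\E\sum_iF(X-X_i)=\int\Gamma(du)\int\Po_{u\lambda}(dR)\,\lambda(1-|R|)\,F(R).
\end{equation}
\end{prop}
\begin{proof}
Let $\chi\ge0$ be bounded and measurable on $\mathcal C$. The measure
$\E\sum_{i\ne j}\chi(R_{ij})\delta_{(X_i,X_j)}$ has a density
$\lambda(x)\lambda(y)k_\chi(x,y)$, with $k_\chi\le\|\chi\|_\infty V(x+y)$. By Lemma
\ref{mixed}, $N'$ and $N$ have the same null sets. So the image of $N'$ under
$A\mapsto|A|$ is equivalent to Lebesgue measure. Since $N^!=\rho\otimes N'$, the
symmetry of \eqref{swap} gives
\[
k_\chi(a+s,b+t)=k_\chi(b+s,a+t)
\]
for $\rho\otimes\rho$-almost all $(a,b)$ and Lebesgue-almost all $(s,t)$ with
$a+b+s+t<1$. Choose such pairs $(a,b)\to(0,0)$ with $a\ne b$, and divide the
difference of the two sides by $a-b$. We get $(\partial_1-\partial_2)k_\chi=0$ as a
distribution. Thus $k_\chi$ is almost everywhere a function $k_\chi(x+y)$ of the sum.

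Define $M=\E\sum_i\lambda(X_i)^{-1}\delta_{X-X_i}$. This measure is finite on
$\{\delta\le|R|\le1-\delta\}$, and it charges $\{|R|<\delta\}$ by (H). Let $g\ge0$
vanish off $(0,\eta)$, and let $\chi$ vanish off $\{|R|<1-\eta\}$. As
$|R_{ij}|=1-X_i-X_j$, we have $k_\chi(z)=0$ for $z\le\eta$. Hence
\[
\int g(y)\chi(R)\,M^!(dy,dR)=\int_\Delta g(y)\lambda(y)k_\chi(x+y)\,dx\,dy
=\int g(y)\lambda(y)\,dy\int_0^1k_\chi(z)\,dz.
\]
The last integral equals $\int\chi\,dM'$ for the $\sigma$-finite measure
\[
M'=\E\sum_{i\ne j}\frac{\delta_{R_{ij}}}{\lambda(X_i)\lambda(X_j)(X_i+X_j)}.
\]
The rectangles $(0,\eta)\times\{|R|<1-\eta\}$, with $\eta$ rational, cover
$\{y+|R|<1\}$. So $M^!=\lambda\otimes M'$ on that set. Lemma \ref{mixed} gives
$M=\int\Po_{u\lambda}\,\Gamma(du)$, which is \eqref{PK}.
\end{proof}

Formula \eqref{PK} determines the law of $X$, because $\sum_iX_i=1$. For a single
value of $u$ it is, up to a constant, the Palm formula for the jumps of a
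subordinator with L\'evy density $u\lambda$ conditioned to have sum $1$
\cite{PPY,Pit03}. So \eqref{PK} says that $X$ is a mixture over $u$ of the
Poisson-Kingman laws $\mathrm{PK}(u\lambda\,|\,1)$.

\subsection{Duality}
We are led to the relation
\[
\dual{Y}{W\text{-Coag}}{(\nu_x)\text{-Frag}}
{\text{a mixture of }\mathrm{PK}(u\lambda\,|\,1),}
\]
with $(\nu_x)$ and $\lambda$ linked as follows.

\begin{thm}\label{main3}
In the setting of this section, assume (H). The following are equivalent.
\begin{enumerate}
\item[(i)] The fragmentation pair is dual.
\item[(ii)] There are an admissible measure $\rho$, a positive continuous admissible
density $\lambda$, and measures $\Lambda$ and $\Gamma$ on $(0,\infty)$, such that $X$
satisfies \eqref{PK} and
\begin{equation}\label{subord}
\int_0^1N_x\,\lambda(x)\,dx=\int_0^\infty\Po_{t\rho}\,\Lambda(dt).
\end{equation}
\end{enumerate}
\end{thm}
\begin{proof}
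Propositions \ref{nec3} and \ref{nec4}, with Lemma \ref{mixed}, show that (i) implies
(ii).

Assume (ii). In a sum over distinct indices $i_1,\ldots,i_r$, insert the factor
$1=\sum_{i_0}X_{i_0}/(1-X_{i_1}-\cdots-X_{i_r})$, where $i_0$ runs over the other
indices. Apply \eqref{PK} to $i_0$, and then \eqref{Mecke} $r$ times. This shows that
$\E\sum\delta_{(X_{i_1},\ldots,X_{i_r})}$ has density
$V_r(x_1+\cdots+x_r)\prod_i\lambda(x_i)$, where $V_r(z)=0$ for $z\ge1$ and otherwise
\[
V_r(z)=\frac1{1-z}\int u^r\,\Gamma(du)\int_{|R|<1-z}(1-z-|R|)\,\lambda(1-z-|R|)\,
\Po_{u\lambda}(dR).
\]
Now $J(\bn^1;\ldots;\bn^r)$ is the expected sum of $\prod_{h,j}a_{hj}^{n_{hj}}$ over
distinct $i_1,\ldots,i_r$ and over distinct atoms $a_{h1},\ldots,a_{hk_h}$ of each
$A^{(i_h)}$. By \eqref{subord} and \eqref{Mecke},
\[
J(\bn^1;\ldots;\bn^r)=\int U\Big(\sum_{h,j}a_{hj}\Big)\prod_{h,j}a_{hj}^{n_{hj}}\rho(da_{hj}),
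\]
where
\[
U(z)=\int V_r\Big(z+\sum_h|A_h|\Big)\prod_{h=1}^rt_h^{k_h}\,\Po_{t_h\rho}(dA_h)\,\Lambda(dt_h).
\]
The function $U$ depends only on $(k_1,\ldots,k_r)$, so the exchange property holds.
Proposition \ref{exch} gives (i).
\end{proof}

\begin{rem}
Let $\sigma$ and $\tau$ be independent driftless subordinators with infinite L\'evy
measures $\rho$ and $\Lambda_0$, such that $\sigma\circ\tau$ has a positive continuous
L\'evy density $\lambda$. Put $\Lambda(dt)=e^{-t\rho((1/2,\infty))}\Lambda_0(dt)$.
Then \eqref{subord} says that $N_x$ is the law of the jumps of $\sigma$ which make up
a jump of $\sigma\circ\tau$ of size $x$. This is the one-group construction of James
\cite{J25}, conditioned on its total mass. Theorem \ref{main3} shows that under (H)
only two extensions are possible. One may mix over the time $u$ for which $\tau$ is
run, and one may relax the finiteness of $\Lambda_0$ at infinity and of $\rho$ and
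$\lambda$ near $1$.
\end{rem}

\begin{rem}
Condition (H) cannot simply be dropped. Coagulate the fixed sequence
$Y=(2^{-j},\,j\ge1)$ by $W\sim\PD(0,1)$. Each atom of the resulting $X$ determines
its pieces through its binary expansion, so this is a dual pair in which every
$\nu_x$ is a point mass. The frequencies of the digit $1$ in the atoms of $X$ are the
$W_i$, which differ from $\frac12$. So these atoms lie in a fixed Lebesgue null set,
whereas \eqref{PK} gives $\E\sum_i\delta_{X_i}$ the density $V_1\lambda$.
\end{rem}

\begin{rem}
Theorem \ref{main2} uses only the joint law of the ranked masses $(X,Y)$. The
necessity statements of Sections 3 and 5 use the joint law of the two partitions, as
in Pitman's formulation. We do not know whether the weaker requirement on $(X,Y)$
alone admits further Pitman style dualities.
\end{rem}

\end{document}
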